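\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\alg}{\mathbf}
\newcommand{\class}{\mathsf}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\assign}{\mathrel{:=}}
\newcommand{\bs}{\backslash}
\newcommand{\down}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\K}{\class{K}}
\newcommand{\Kpp}{\class{K}_{\mathrm{pp}}}
\newcommand{\Kstar}{\class{K}_{\mathrm{pp}}^{\ast}}
\newcommand{\ISP}{\mathbb{ISP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\title[Pointed lattice subreducts by localization and compactness]{Pointed lattice subreducts of residuated lattices by localization and compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

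\begin{document}

\begin{abstract}
  We give a short proof of P\v{r}enosil's description of the pointed lattice subreducts of semi-$\K$ and left pre-$\K$ residuated lattices. In one direction we localize at the maximal lattice ideals of the negative cone. In the other we observe that a finitely generated pointed lattice whose constant is join prime and not least already carries the structure of a simple commutative residuated lattice. Zorn's lemma and the compactness theorem are the only general theorems needed. We also correct the original statement in a degenerate case.
\end{abstract}

\maketitle

  Which lattices with a constant $\one$ embed into a residuated lattice (RL), or a commutative one (CRL), in a given variety, with $\one$ going to the multiplicative unit? P\v{r}enosil~\cite{Prenosil} studied this question for the varieties determined by a positive universal class $\K$ of pointed lattices which satisfies
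\begin{align*} \label{eq: d}
  \one \wedge (x \vee y) \approx (\one \wedge x) \vee (\one \wedge y). \tag{D}
\end{align*}
  Write $\Kpp$ for the class of members of $\K$ in which $\one$ is join prime. The main theorem of that paper~\cite[Theorem~3.20]{Prenosil} identifies the pointed lattice subreducts of semi-$\K$ RLs and CRLs as $\ISP(\Kpp)$, and those of the strongly finitely subdirectly irreducible ones as $\Kpp$. A second theorem~\cite[Theorem~3.27]{Prenosil} extends this to left pre-$\K$ RLs. We prove both at once (Theorem~\ref{thm: main}), including their refinements for subdirectly irreducible, simple, and semisimple algebras.

  The only earlier proof known to us is the original one. To decompose a RL, it sets up an isomorphism between left congruences and multiplicative filters, shows that these form a distributive algebraic lattice, computes the principal filters and their intersections, and takes quotients by meet irreducible filters. It also uses J\'{o}nsson's lemma and its analogue for quasivarieties. We need none of these steps. Instead we localize at a maximal \emph{lattice ideal} $M$ of the negative cone (Lemma~\ref{lemma: local}). The quotient has a join irreducible unit and belongs to $\K$ for one and the same reason: $M$ is closed under joins.

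  To embed a pointed lattice into a CRL, the original proof passes to the ideal completion. It must then show that this completion preserves positive universal sentences and makes $\one$ completely join prime. We use no completion. The bounds required for residuation already exist in a \emph{finitely generated} lattice (Lemma~\ref{lemma: fg}), and compactness reduces the problem to that case. Membership in $\K$ is then automatic, since we only pass to sublattices.

  The statement in~\cite{Prenosil} needs one correction. There a least element counts as join prime, but the unit of a non-trivial RL is never least, and as a result the theorem fails for some classes $\K$. We prove it for every $\K$ satisfying (\ref{eq: d}), with $\Kpp$ replaced by a subclass $\Kstar$. This subclass omits only the non-trivial lattices with least element $\one$ which leave $\K$ when a new bottom is added. It equals $\Kpp$ for integral, conic, and linear pointed lattices, the cases to which the theorem is applied in~\cite{Prenosil}.

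  Several of our ingredients are known. Left congruences and the multiplication in Lemma~\ref{lemma: drastic} are taken from~\cite{Prenosil}, although we present the multiplication by a formula which makes the case analysis invoked there unnecessary. Localization at maximal ideals comes from commutative algebra and has long been used for multiplicative lattices~\cite{Anderson,Dilworth}. The closest results of this kind are the decompositions of commutative integral semirings in~\cite{CMZ} and of modules over commutative quantales in~\cite{LiXiao}. Lattice congruences induced by non-normal convex subalgebras of RLs appear in~\cite[Section~3]{BKLT}, as does the standard inequality $(s \vee m)(t \vee m) \leq st \vee m$ for elements below $\one$. Lemma~\ref{lemma: fg} is a familiar argument about splittings of lattices and generators of free lattices (see~\cite{FJN,Whitman}).

  Section~\ref{sec: lattices} contains the two facts about pointed lattices that we need, and Section~\ref{sec: rls} contains the proof of the main theorem. Section~\ref{sec: cancellative} is a supplement which recovers the results of~\cite{Prenosil} on cancellative CRLs. No result of~\cite{Prenosil} is assumed anywhere.

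\section{Prime-pointed lattices}
\label{sec: lattices}

  Our terminology agrees with~\cite{Prenosil}.

\begin{definition}
  A lattice with a distinguished element $\one$ is called a \emph{pointed lattice}. It is \emph{integral} if $\one$ is its largest element and \emph{dually integral} if $\one$ is its least element. It is \emph{prime-pointed} if $\one \leq x \vee y$ implies $\one \leq x$ or $\one \leq y$, and \emph{irreducible-pointed} if $\one = x \vee y$ implies $\one = x$ or $\one = y$.
\end{definition}

  An irreducible-pointed lattice satisfying (\ref{eq: d}) is prime-pointed, because $\one \leq x \vee y$ then gives $\one = (\one \wedge x) \vee (\one \wedge y)$.

  Throughout, $\K$ is a \emph{positive universal class} of pointed lattices, that is, a class defined by universally quantified non-empty finite disjunctions of equations. Such a class contains the trivial pointed lattices and is closed under pointed sublattices. Splitting each equation into two inequalities and distributing, we may fix an axiomatization of $\K$ by sentences of the form
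\begin{align} \label{eq: axiom}
  t_{1} \leq u_{1} \text{ or } \dots \text{ or } t_{k} \leq u_{k}.
\end{align}

\begin{definition}
  The class $\Kpp$ consists of the prime-pointed members of $\K$. Its subclass $\Kstar$ consists of the trivial pointed lattices and all pointed sublattices of those members of $\Kpp$ which are not dually integral.
\end{definition}

  Let $\bot \oplus \alg{L}$ denote the result of adding a new least element to a pointed lattice $\alg{L}$, leaving $\one$ in place.

\begin{fact} \label{fact: star}
  The members of $\Kpp$ outside $\Kstar$ are exactly the non-trivial dually integral $\alg{L} \in \K$ such that $\bot \oplus \alg{L} \notin \K$.
\end{fact}

\begin{proof}
  Only a non-trivial dually integral $\alg{L} \in \K$ is in question, and each such $\alg{L}$ lies in $\Kpp$. The pointed lattice $\bot \oplus \alg{L}$ is prime-pointed and not dually integral, so $\bot \oplus \alg{L} \in \K$ implies $\alg{L} \in \Kstar$. Conversely, if some extension of $\alg{L}$ in $\K$ has an element $c < \one$, then $L \cup \{ c \}$ is a pointed sublattice isomorphic to $\bot \oplus \alg{L}$, so $\bot \oplus \alg{L} \in \K$.
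\end{proof}

  In particular, $\Kstar = \Kpp$ if $\K$ is the class of all integral, all linear, all distributive, or all conic ($x \leq \one$ or $\one \leq x$) pointed lattices.

\begin{lemma} \label{lemma: fg}
  Let $\alg{L}$ be a finitely generated prime-pointed lattice which is not dually integral. Then $\alg{L}$ is bounded and has an element $d$ such that for all $y \in L$
\begin{align*}
  \one \nleq y \iff y \leq d.
\end{align*}
\end{lemma}

\begin{proof}
  Let $G$ be a finite generating set containing $\one$. Then $\bigwedge G$ and $\bigvee G$ are the bounds of $\alg{L}$. Put $d \assign \bigvee \set{g \in G}{\one \nleq g}$. This is a non-empty join because $L \neq \up \one$, and $\one \nleq d$ by primeness. The set $\up \one \cup \down d$ is closed under meets and joins and contains $G$, so it is all of $L$.
\end{proof}

\section{Pointed lattice subreducts of semi-$\K$ and left pre-$\K$ RLs}
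\label{sec: rls}

  A \emph{RL} is a lattice with a monoid structure $\langle \cdot, \one \rangle$ and two operations $\bs$ and $/$ such that $xy \leq z$, $y \leq x \bs z$, and $x \leq z / y$ are equivalent. It follows that multiplication is monotone and distributes over binary joins on both sides. In a \emph{CRL} multiplication is commutative, so $x \bs z = z / x$. We read $\one \wedge x \bs y$ as $\one \wedge (x \bs y)$. This element is the largest $s \leq \one$ with $xs \leq y$, so it equals $\one$ if and only if $x \leq y$. A \emph{pointed lattice subreduct} of a RL is a pointed lattice which embeds into its $\{ \wedge, \vee, \one \}$-reduct.

\begin{definition}
  The RLs (CRLs) whose pointed lattice reduct is in $\K$ generate the variety of \emph{semi-$\K$} RLs (CRLs). A RL is \emph{left pre-$\K$} if for each axiom \eqref{eq: axiom} of $\K$ it satisfies
\begin{align} \label{eq: pre}
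  (\one \wedge t_{1} \bs u_{1}) \vee \dots \vee (\one \wedge t_{k} \bs u_{k}) \approx \one.
\end{align}
\end{definition}

  Since \eqref{eq: axiom} implies the equation \eqref{eq: pre}, all semi-$\K$ RLs are left pre-$\K$.

\begin{definition}
  A \emph{left congruence} of a RL is a lattice congruence compatible with all maps $x \mapsto ax$ and $x \mapsto a \bs x$. A RL is
\begin{enumerate}[(i)]
\item \emph{strongly simple} if each left congruence is the identity relation $\Delta$ or total,
\item \emph{strongly s.i.} (\emph{strongly f.s.i.}) if each non-empty (finite non-empty) family of left congruences with intersection $\Delta$ contains $\Delta$,
\item \emph{strongly semisimple} if it is a subdirect product of strongly simple RLs, up to isomorphism.
\end{enumerate}
\end{definition}

  Strongly simple implies strongly s.i., which implies strongly f.s.i. As in \cite[Theorem~3.20]{Prenosil}, the trivial RL has all of these properties. For CRLs the word ``strongly'' is redundant, because each left congruence $\theta$ of a CRL is a congruence. Indeed, if $x \mathrel{\theta} y$, then
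\begin{align*}
  y \bs a \leq (y \bs a)(x \bs x) \mathrel{\theta} (y \bs a)(x \bs y) \leq x \bs a,
\end{align*}
  and the same holds with $x$ and $y$ exchanged, so $x \bs a \mathrel{\theta} y \bs a$.

  We begin with the decomposition of a RL $\alg{A}$. Let $A_{-} \assign \down \one$. By a \emph{maximal ideal} we mean a set $M$ which is maximal among the non-empty downsets of $A_{-}$ that are closed under binary joins and omit $\one$. Zorn's lemma puts each $c < \one$ in a maximal ideal. Given a maximal ideal $M$, define for $x, y \in A$
\begin{align*}
  x \leq_{M} y \iff xs \leq y \text{ for some } s \in A_{-} - M \iff \one \wedge x \bs y \notin M,
\end{align*}
  and let $\theta_{M}$ consist of the pairs $\pair{x}{y}$ with $x \leq_{M} y$ and $y \leq_{M} x$. For $w \in A_{-}$ we have
\begin{align} \label{eq: kernel}
  \pair{w}{\one} \in \theta_{M} \iff w \notin M.
\end{align}

\begin{lemma} \label{lemma: local}
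  Let $\alg{A}$ be a RL and let $M$ range over its maximal ideals. Then:
\begin{enumerate}[(i)]
\item Each $\theta_{M}$ is a left congruence, and $\bigcap_{M} \theta_{M} = \Delta$.
\item Each pointed lattice $\alg{A} / \theta_{M}$ is irreducible-pointed and not dually integral.
\item If $\alg{A}$ is left pre-$\K$, then each $\alg{A} / \theta_{M}$ belongs to $\K$.
\item If $\alg{A}$ is non-trivial and strongly f.s.i., then $\theta_{M} = \Delta$ for some $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
  (i): the set $S \assign A_{-} - M$ contains $\one$ and is closed under products. Indeed, for $s, t \in S$ maximality gives $m_{1}, m_{2} \in M$ with $s \vee m_{1} = t \vee m_{2} = \one$. For $m \assign m_{1} \vee m_{2}$ we get
\begin{align*}
  \one = (s \vee m)(t \vee m) \leq st \vee m,
\end{align*}
  so $st \notin M$. Hence $\leq_{M}$ is a preorder extending $\leq$. Since $st \leq s \wedge t$, any two instances of $\leq_{M}$ have a common witness in $S$. If $xs \leq y$ and $x's \leq y'$, then for each $a \in A$
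\begin{align*}
  (x \wedge x') s & \leq y \wedge y', & (x \vee x') s & \leq y \vee y', & (ax) s & \leq ay, & (a \bs x) s & \leq a \bs y,
\end{align*}
  the last because $a (a \bs x) s \leq xs \leq y$. Thus $\theta_{M}$ is a left congruence. The order of $\alg{A} / \theta_{M}$ is the one induced by $\leq_{M}$, because $x \leq_{M} y$ is equivalent to $x \leq_{M} x \wedge y$. Finally, if $x \nleq y$, then $\one \wedge x \bs y < \one$ lies in some maximal ideal $M$, and so $x \nleq_{M} y$.

  (ii): each element below $\one$ in $\alg{A} / \theta_{M}$ has a representative in $A_{-}$, obtained by taking the meet with $\one$. By \eqref{eq: kernel}, the elements strictly below $\one$ are therefore the classes of the elements of $M$. They form a non-empty set closed under binary joins.

  (iii): under any assignment in $\alg{A}$ the join in \eqref{eq: pre} equals $\one$, so some joinand $\one \wedge t_{i} \bs u_{i}$ is outside $M$. That is, $t_{i} \leq_{M} u_{i}$. Hence $\alg{A} / \theta_{M}$ satisfies \eqref{eq: axiom}.

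  (iv): for $w \in A_{-}$ the relation $\phi_{w} \assign \bigcap \set{\theta_{M}}{w \notin M}$ is a left congruence (the total one if the family is empty), and it contains $\pair{w}{\one}$ by \eqref{eq: kernel}. If $u \vee v = \one$, then each $M$ omits $u$ or $v$, so $\phi_{u} \cap \phi_{v} = \Delta$ by (i). Hence $\phi_{u} = \Delta$ or $\phi_{v} = \Delta$, so $u = \one$ or $v = \one$. The downset $M \assign A_{-} - \{ \one \}$ is thus closed under binary joins. It is non-empty, as it contains $\one \wedge x \bs y$ whenever $x \nleq y$. It is therefore a maximal ideal, and $\leq_{M}$ coincides with $\leq$.
\end{proof}

  For the converse direction we use the drastic multiplication of~\cite[Lemma~3.2]{Prenosil}, but only on finitely generated lattices.

\begin{lemma} \label{lemma: drastic}
  Let $\alg{L}$ be a finitely generated prime-pointed lattice which is not dually integral. Then $\alg{L}$ is the pointed lattice reduct of a CRL which satisfies
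\begin{align} \label{eq: nil}
  x < \one \implies xx \leq y.
\end{align}
\end{lemma}

\begin{proof}
  Take the bounds $\bot$, $\top$ and the element $d$ from Lemma~\ref{lemma: fg}. Let $x_{y}$ be $x$ if $\one \leq y$ and $\bot$ otherwise, and put $xy \assign x_{y} \vee y_{x}$. This operation is commutative. It has $\one$ as a unit because $\one_{x} \leq x$, and $xx = \bot$ for $x < \one$. By definition,
\begin{align} \label{eq: product}
  xy \leq z \iff (\one \leq y \Rightarrow x \leq z) \text{ and } (\one \leq x \Rightarrow y \leq z).
\end{align}

  Since $\one$ is join prime and $\bot < \one$, we have $\one \leq xy$ if and only if $\one \leq x$ and $\one \leq y$. Applying \eqref{eq: product} twice, we find that $(xy)w \leq z$ says: whenever two of the three factors $x, y, w$ lie in $\up \one$, the remaining one lies in $\down z$. This condition is symmetric in $x, y, w$, so multiplication is associative.

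  Now fix $x$ and $z$. The first implication in \eqref{eq: product} is equivalent to $y \leq \top$ if $x \leq z$, and to $y \leq d$ otherwise. The second is equivalent to $y \leq z$ if $\one \leq x$, and to $y \leq \top$ otherwise. The meet of these two bounds on $y$ is the required residual $x \bs z$.
\end{proof}

\begin{lemma} \label{lemma: embedding}
  Each $\alg{L} \in \Kstar$ is a subreduct of a strongly simple CRL whose pointed lattice reduct belongs to $\K$.
\end{lemma}

\begin{proof}
  By the definition of $\Kstar$, we may assume that $\alg{L} \in \Kpp$ has an element $e < \one$. Consider the first-order theory consisting of the axioms of CRLs, the axioms of $\K$, the universal closure of \eqref{eq: nil}, and the diagram of the pointed lattice $\alg{L}$. A finite part of this theory names finitely many elements of $\alg{L}$. Together with $e$ they generate a pointed sublattice, which lies in $\Kpp$ and is not dually integral. Lemma~\ref{lemma: drastic} expands it to a model of that finite part. By compactness the whole theory has a model $\alg{B}$, and $\alg{L}$ embeds into its reduct.

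  Let $\theta \neq \Delta$ be a left congruence of $\alg{B}$. Choose $\pair{x}{y} \in \theta$ with $x \nleq y$ and put $c \assign \one \wedge x \bs y$. Then $c < \one$ and $c \mathrel{\theta} \one \wedge x \bs x = \one$, so $cc \mathrel{\theta} c \mathrel{\theta} \one$. By \eqref{eq: nil}, $cc$ is the least element $\bot$ of $\alg{B}$. For each $a \in B$ we have $a \bot = \bot$, since $\bot \leq a \bs \bot$. Hence $a = a \one \mathrel{\theta} a \bot = \bot$, and $\theta$ is total.
\end{proof}

\begin{theorem} \label{thm: main}
  Suppose that the positive universal class $\K$ satisfies \eqref{eq: d}. Let $\class{V}$ be the variety of semi-$\K$ CRLs, of semi-$\K$ RLs, or of left pre-$\K$ RLs. Then:
\begin{enumerate}[(i)]
\item The pointed lattice subreducts of strongly f.s.i.\ members of $\class{V}$ form the class $\Kstar$. The same holds for strongly s.i.\ and for strongly simple members.
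\item The pointed lattice subreducts of members of $\class{V}$ form the class $\ISP(\Kstar)$. The same holds for strongly semisimple members.
\end{enumerate}
  For CRLs the word ``strongly'' may be deleted. If $\bot \oplus \alg{L} \in \K$ for each non-trivial dually integral $\alg{L} \in \K$, then the two classes are $\Kpp$ and $\ISP(\Kpp)$.
\end{theorem}

\begin{proof}
  Each $\alg{A} \in \class{V}$ is left pre-$\K$. By Lemma~\ref{lemma: local}(ii), (iii) and \eqref{eq: d}, all of the pointed lattices $\alg{A} / \theta_{M}$ lie in $\Kstar$. By Lemma~\ref{lemma: local}(i), the reduct of $\alg{A}$ embeds into their product. If $\alg{A}$ is strongly f.s.i., then by Lemma~\ref{lemma: local}(iv) its reduct is trivial or isomorphic to one of them. As $\Kstar$ and $\ISP(\Kstar)$ are closed under pointed sublattices, this gives one inclusion in each claim.

  Conversely, by Lemma~\ref{lemma: embedding} each member of $\Kstar$ is a subreduct of a strongly simple CRL in $\class{V}$. Each member of $\ISP(\Kstar)$ is then a subreduct of a direct product of such CRLs, which is strongly semisimple and lies in $\class{V}$. The last assertion is Fact~\ref{fact: star}.
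\end{proof}

  One cannot write $\Kpp$ in place of $\Kstar$ for arbitrary $\K$. Let $\K$ consist of the pointed lattices with at most two elements. This is a positive universal class satisfying \eqref{eq: d}, and $\Kpp$ contains the chain $\one < \top$. A dually integral RL is trivial, since $\one \leq x \bs \one$ gives $x \leq \one$. All RLs with a reduct in $\K$ are therefore integral, and hence so are all semi-$\K$ RLs. None of them has the chain $\one < \top$ as a subreduct, contrary to each of the four clauses of~\cite[Theorem~3.20]{Prenosil}. The source of the discrepancy is the proof of~\cite[Theorem~3.3]{Prenosil}, which requires an element outside $\up \one$.

\section{Subreducts of integral cancellative CRLs}
\label{sec: cancellative}

  A CRL is \emph{cancellative} if $xy = xz$ implies $y = z$. The description of the subreducts of integral cancellative CRLs~\cite[Theorem~4.2]{Prenosil} requires one further embedding. The construction below is that of~\cite[Lemma~4.1]{Prenosil}. We only write it in coordinates, so that it can be checked without conuclei.

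\begin{lemma} \label{lemma: cancellative}
  Every integral prime-pointed lattice embeds into the reduct of a simple integral cancellative CRL.
\end{lemma}

\begin{proof}
  In the non-trivial case, the given pointed lattice consists of a lattice $\alg{L}$ with a new top element $\one$. Enlarging $\alg{L}$, we may take it to be complete. For $a \in L$ define $f_{a}\colon L \to \mathbb{Z}$ by $f_{a}(x) \assign -2$ if $a \leq x$ and $f_{a}(x) \assign -1$ otherwise. The map $a \mapsto f_{a}$ sends non-empty joins to pointwise suprema. It is an order embedding, since evaluating $f_{a} \leq f_{b}$ at $b$ gives $a \leq b$. Let
\begin{align*}
  B \assign \{ 0 \} \cup \set{f_{a}}{a \in L} \cup \set{g\colon L \to \mathbb{Z}}{g \text{ is bounded and } g \leq -2},
\end{align*}
  ordered pointwise. Its non-zero members are at most $-1$ everywhere, so $B$ is a cancellative commutative monoid under addition. It is closed under non-empty pointwise suprema, because each of the three displayed sets is, and each lies entirely above the next. For $g, h \in B$ the sets
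\begin{align*}
  & \set{k \in B}{k \leq g \text{ and } k \leq h}, & & \set{k \in B}{g + k \leq h}
\end{align*}
  contain $g + h$ and $h$ respectively, and so they contain their pointwise suprema. These suprema are the meet and the residual which make $B$ an integral cancellative CRL. The upset of the constant function $-2$ is $\{ 0 \} \cup \set{f_{a}}{a \in L}$, a pointed sublattice isomorphic to the given one.

  As in the proof of Lemma~\ref{lemma: embedding}, a congruence other than $\Delta$ relates the unit $0$ to some $c < 0$, and hence to each multiple $nc$. Each $g \in B$ satisfies $nc \leq g \leq 0$ for large $n$. Congruence classes are convex, so the congruence is total.
\end{proof}

\begin{theorem}
  Let $\K$ be the class of integral pointed lattices. Then:
\begin{enumerate}[(i)]
\item The pointed lattice subreducts of f.s.i.\ (or of simple) integral cancellative CRLs form the class $\Kpp$.
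\item The pointed lattice subreducts of all (or of semisimple) integral cancellative CRLs form the class $\ISP(\Kpp)$.
\end{enumerate}
\end{theorem}

\begin{proof}
  The subreducts lie in these classes by Theorem~\ref{thm: main}. The converse follows from Lemma~\ref{lemma: cancellative}, taking direct products for (ii).
\end{proof}

  Adding a new top element $\one$ turns any lattice into an integral prime-pointed one. We thus recover the result of~\cite[Corollary~4.3]{Prenosil} that all lattices embed into integral cancellative CRLs, which answered~\cite[Problem~8.2]{CanRLs}.

\end{document}
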